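\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\D{\mathsf D}
\def\per{\operatorname{per}}
\newcommand{\ssum}{\sideset{}{^*}\sum}

\begin{document}

\title{\textbf{A Sharp Variational Barban-Davenport-Halberstam Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find an asymptotic formula for the square variation of the error term for primes in arithmetic progressions, summed over moduli $q\le Q$, throughout the range $x(\log x)^{-A}\le Q\le x$. Its order is $xQ\log x\,\log\log(16+x/(Q\log x))$; the previous bound was $xQ\log^3x$. We also obtain optimal maximal and $r$-variational bounds for $r>2$, and prove Erd\H{o}s' conjecture on squares of prime gaps on average over progressions.
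\end{abstract}

\section{Introduction}
For fixed coprime integers $a$ and $q$, the weighted prime count
\[\theta(x;q,a):=\sum_{\substack{p\le x\\ p\equiv a \bmod q}}\log p\]
is asymptotic to $x/\phi(q)$. The size of the error is not known for individual progressions, but its mean square is (see \cite{D}). A star on a sum will restrict it to reduced residue classes.

\begin{theorem}[Barban-Davenport-Halberstam]\label{thm:BDH}
If $A>0$ and $x(\log x)^{-A}\le Q\le x$, then
\[\sum_{q\le Q}\ \ssum_{a \bmod q}\left(\theta(x;q,a)-\frac{x}{\phi(q)}\right)^2\ll_A xQ\log x.\]
\end{theorem}

The Montgomery-Hooley asymptotic formula shows that this has the correct order. Montgomery \cite{M} kept the same bound while allowing the endpoint to depend on $q$. Uchiyama \cite{U} allowed it to depend on both $q$ and $a$, at the cost of two logarithms:
\begin{equation}\label{eq:U}
\sum_{q\le Q}\ \ssum_{a \bmod q}\max_{y\le x}\left(\theta(y;q,a)-\frac{y}{\phi(q)}\right)^2\ll_A xQ\log^3x.
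\end{equation}
According to \cite{LL}, Hooley announced an improvement of (\ref{eq:U}) for some values of $Q$.

A.~Lewko and M.~Lewko replaced the maximum by the square variation. Let $\mathcal P_x$ be the set of partitions of $\{1,\dots,\lfloor x\rfloor\}$ into intervals. For such an interval $I$, let $|I|$ be its cardinality and $\theta(I;q,a)$ the sum of $\log p$ over its primes $p\equiv a\bmod q$. Put
\[V(x;q,a):=\max_{\pi\in\mathcal P_x}\sum_{I\in\pi}\left(\theta(I;q,a)-\frac{|I|}{\phi(q)}\right)^2,\qquad V(x,Q):=\sum_{q\le Q}\ \ssum_{a \bmod q}V(x;q,a).\]

\begin{theorem}[Lewko-Lewko \cite{LL}]\label{thm:LL}
If $A>0$ and $x(\log x)^{-A}\le Q\le x$, then $V(x,Q)\ll_A xQ\log^3x$.
\end{theorem}

We know of no later improvement in the literature. Our main result evaluates $V(x,Q)$ asymptotically in this whole range. Let $\mathcal N$ be a Poisson process of intensity one, and define
\[w(\lambda):=\frac1\lambda\,\E\sup_\pi\sum_{I\in\pi}\big(\mathcal N(I)-\operatorname{length}(I)\big)^2,\]
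where $\pi$ runs over the finite partitions of $[0,\lambda]$ into intervals. We will see that $w$ is continuous and at least $1$, that $w(\lambda)\to1$ as $\lambda\to0$, and that $w(\lambda)\sim2\log\log\lambda$ as $\lambda\to\infty$.

\begin{theorem}\label{thm:main}
Let $A>0$. As $x\to\infty$, uniformly for $x(\log x)^{-A}\le Q\le x$,
\begin{equation}\label{eq:main}
V(x,Q)\sim x\log x\sum_{q\le Q}w\left(\frac{x}{\phi(q)\log x}\right).
\end{equation}
In particular, with $\lambda:=x/(Q\log x)$,
\begin{equation}\label{eq:order}
V(x,Q)\asymp xQ\log x\,\log\log(16+\lambda).
\end{equation}
If $\lambda\to\infty$, then $V(x,Q)\sim2xQ\log x\,\log\log\lambda$, and moreover
\begin{equation}\label{eq:L1}
\sum_{q\le Q}\ \ssum_{a \bmod q}\left|V(x;q,a)-\frac{2x\log x}{\phi(q)}\log\log\lambda\right|=o(xQ\log x\,\log\log\lambda).
\end{equation}
\end{theorem}

Thus $\log^3x$ in Theorem \ref{thm:LL} can be replaced by $\log x\,\log\log\log x$, and for each $A>1$ this is best possible.

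Theorem \ref{thm:main} is unconditional. Our remaining bounds reach much smaller $Q$ if we use the following statement, which is the main theorem of the recent preprint \cite{O}:
\begin{equation}\tag{Z}
\text{no Dirichlet $L$-function has a zero with real part greater than $7/8$.}
\end{equation}
We indicate every use of (Z).

\begin{theorem}\label{thm:power}
Given (Z), for each $\epsilon>0$ there is $c(\epsilon)>0$ such that
\[V(x,Q)\ll_\epsilon xQ(\log x)^{1+\epsilon}\qquad(x^{1-c(\epsilon)}\le Q\le x).\]
\end{theorem}

We have not been able to find the exact order of $V(x,Q)$ in this wider range. However, if the exponent exceeds $2$, or if the partition depends only on $q$, then nothing is lost relative to Theorem \ref{thm:BDH} in either range.

\begin{theorem}\label{thm:other}
Let $A>0$ and $r>2$. For $x(\log x)^{-A}\le Q\le x$,
\begin{align}
\sum_{q\le Q}\ \ssum_{a \bmod q}\max_{\pi\in\mathcal P_x}\left(\sum_{I\in\pi}\left|\theta(I;q,a)-\frac{|I|}{\phi(q)}\right|^r\right)^{2/r}&\ll_{A,r}xQ\log x,\label{eq:rvar}\\
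\sum_{q\le Q}\max_{\pi\in\mathcal P_x}\ \ssum_{a \bmod q}\ \sum_{I\in\pi}\left(\theta(I;q,a)-\frac{|I|}{\phi(q)}\right)^2&\ll_AxQ\log x.\label{eq:outer}
\end{align}
Given (Z), both bounds hold for $x^{1-c}\le Q\le x$, where $c>0$ is absolute.
\end{theorem}

The bound (\ref{eq:rvar}) removes both extra logarithms from (\ref{eq:U}), and (\ref{eq:outer}) improves the bound $xQ\log^2x$ of \cite[Theorem 5]{LL}.

Erd\H{o}s \cite{E} conjectured that the squares of the gaps between primes up to $x$ have sum $O(x\log x)$. An analogue for progressions is formulated in \cite{LL}, and its averaged form is proved there up to a factor $\log^2x$. We obtain the averaged form in full. Write $p_i^{a,q}$ for the $i$th prime congruent to $a$ modulo $q$.

\begin{theorem}\label{thm:erdos}
Let $A>0$. For $x(\log x)^{-A}\le Q\le x$,
\[\sum_{q\le Q}\ \ssum_{a \bmod q}\ \sum_{p_{i+1}^{a,q}\le x}\left(\frac{p_{i+1}^{a,q}-p_i^{a,q}}{\phi(q)}\right)^2\ll_AxQ\log x.\]
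Given (Z), this holds for $x^{1-c}\le Q\le x$, where $c>0$ is absolute.
\end{theorem}

The factor $2\log\log\lambda$ is familiar from probability. Taylor \cite{Ta} found the exact variation of Brownian motion, Qian \cite{Qi} found the order of the square variation of a random walk, and Lewko and Lewko \cite{LL2} found its asymptotic. We adapt their approach so that moments of order $O(\log\log\lambda)$ take the place of independence. The passage from prime tuple asymptotics to Poisson and Gaussian moments goes back to Gallagher \cite{Ga} and to Montgomery and Soundararajan \cite{MS}. Leung \cite{Leu} carried it out for progressions, assuming a prime tuple conjecture.

On average over $q$, the tuples in question are controlled by Gowers norms. For a norm of fixed order, the uniformity of the primes is due to Green, Tao and Ziegler \cite{GT1,GT3,GTZ}, and quantitative bounds appear in \cite{TT,Le,LSS,Te}. We need norms of order about $\log\log\log x$. Section \ref{sec:SW} therefore proves a bound with explicit dependence on the order, without using the inverse theorem. Section \ref{sec:main} proves Theorem \ref{thm:main}, and Section \ref{sec:other} proves the remaining results.

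\section{Preliminaries}\label{sec:prelim}
Throughout, $x$ is large and $\ell:=\log x$. We write $\log_j$ for the $j$-fold logarithm, $[y]:=\{1,\dots,\lfloor y\rfloor\}$, $\T:=\mathbb R/\Z$ and $e(t):=e^{2\pi it}$. Put $\vartheta(n):=\log n$ if $n\le x$ is prime and $\vartheta(n):=0$ otherwise, and let $X:=\vartheta/\ell$.

For a finite sequence $c$, write $c(I):=\sum_{n\in I}c_n$ and $\|c\|_{V^r}:=\max_\pi(\sum_{I\in\pi}|c(I)|^r)^{1/r}$. This is a norm. It decreases with $r$ and lies between the $\ell^r$ and $\ell^1$ norms. Let $\mathcal D_j$ be the set of intervals $((i-1)2^j,i2^j]$ contained in the index set. Every interval is a disjoint union of at most two members of each $\mathcal D_j$, so
\begin{equation}\label{eq:dyadic}
\|c\|_{V^r}\le2\sum_j\Big(\sum_{I\in\mathcal D_j}|c(I)|^r\Big)^{1/r}.
\end{equation}
Next, cut the index set into consecutive cells $C_0,\dots,C_{n+1}$, of which the first and last may be empty, and put $c':=(c(C_i))_{1\le i\le n}$. Every interval is a union of some of $C_1,\dots,C_n$ and at most two fragments, each lying in a single cell. Hence for $r\ge2$,
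\begin{equation}\label{eq:group}
0\le\|c\|_{V^r}-\|c'\|_{V^r}\le\Big(2\sum_{i=0}^{n+1}\big\|c|_{C_i}\big\|_{V^2}^2\Big)^{1/2}.
\end{equation}

Fix a prime $P\in(4x,8x]$ and let $G:=\Z/P\Z$. To regard an arithmetic function as a function on $G$, we restrict it to $[x]$ and extend by zero. With $\mathcal C$ denoting conjugation, the Gowers norms are given by
\[\|f\|_{U^k}^{2^k}:=\E_{n\in G,\,h\in G^k}\Delta_hf(n),\qquad\Delta_hf(n):=\prod_{\omega\in\{0,1\}^k}\mathcal C^{|\omega|}f(n+\omega\cdot h).\]
They increase with $k$. If each $b_i$ is $1$-bounded and independent of $t_i$, then repeated use of Cauchy-Schwarz gives the box inequality
\begin{equation}\label{eq:box}
\Big|\E_{t_1,\dots,t_s}F(t)\prod_{i=1}^sb_i(t)\Big|^{2^s}\le\E_{t^0,t^1}\prod_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}F(t^\omega),\qquad t^\omega:=(t_1^{\omega_1},\dots,t_s^{\omega_s}).
\end{equation}
We will use the following standard facts, in which $0<\delta\le1/2$ and $C$ is absolute.
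\begin{enumerate}
\item[(F1)] \cite[Proposition 6.1, Corollary 7.6]{Go} Let $g:G\to\mathbb C$ be $1$-bounded, let $S\subseteq G$ have density at least $\delta$, and let $\xi:S\to P^{-1}\Z/\Z$ satisfy $|\E_n\Delta_hg(n)e(\xi(h)n)|\ge\delta$ for $h\in S$. Then $\xi$ is a Freiman homomorphism on a subset of density at least $\delta^C$; that is, $\xi(h)-\xi(h')$ depends only on $h-h'$ there.
\item[(F2)] If a symmetric relation on a finite set $\Omega$ holds for a proportion $\delta$ of all pairs, then there is a subset of density at least $\delta^C$, any two elements of which are joined by at least $\delta^C|\Omega|^3$ walks of length four. (By \cite[Lemma 6.19]{TV} there is a set of density at least $\delta/2$ in which $7/8$ of the pairs have $\gg\delta^2|\Omega|$ common neighbours. Keep the elements for which at least $3/4$ of the partners are of this kind.)
\item[(F3)] (Szemer\'edi's cube lemma.) If $N\ge(4/\delta)^{2^n}$, then every subset of $[N]$ of density at least $\delta$ contains a set $m+\{0,j_1\}+\dots+\{0,j_n\}$ with $1\le j_l\le N$.
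\item[(F4)] (Vinogradov's lemma; see \cite[Lemma 3.2]{GT2}.) Let $M\ge\delta^{-C}$ and $\epsilon\le\delta^C$. If $\|m\alpha\|\le\epsilon$ for at least $\delta M$ integers $|m|\le M$, then $\|r\alpha\|\le\delta^{-C}\epsilon/M$ for some integer $1\le r\le\delta^{-C}$.
\item[(F5)] If a random set contains each of $N$ given points with probability at least $\delta$, then some $O(\delta^{-1}\log2N)$ of its realizations cover all the points.
\end{enumerate}

From number theory we use the large sieve, Vaughan's identity and the Siegel-Walfisz Theorem \cite{D}, together with the upper bound sieve and the fundamental lemma \cite{HR}. Page's theorem \cite[Chapter 20]{D} gives, for $y\le x$, $r\le e^{\sqrt\ell}$ and $(b,r)=1$,
\begin{equation}\label{eq:page}
\theta(y;r,b)=\frac y{\phi(r)}-1_{q_1\mid r}\frac{\chi(b)y^\beta}{\beta\phi(r)}+O\big(xe^{-c\sqrt\ell}\big).
\end{equation}
Here $\chi$ is a real primitive character modulo $q_1$ and $1/2<\beta<1$. These depend only on $x$, and the term containing them may be absent. Given (Z), the explicit formula gives $\theta(y;r,b)=y/\phi(r)+O(x^{7/8}\ell^2)$ for $y,r\le x$. Finally, Montgomery and Vaughan \cite{MV} proved that for all positive integers $m,N,W$,
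\begin{equation}\label{eq:MV}
\E_{b\bmod W}\Big(\sum_{h\le N}1_{(b+h,W)=1}-\frac{N\phi(W)}W\Big)^{2m}\ll_m\Big(\frac{N\phi(W)}W\Big)^m+\frac{N\phi(W)}W.
\end{equation}

\section{A Gowers Norm Form of the Siegel-Walfisz Theorem}\label{sec:SW}
We show that a sieve model which approximates the primes on progressions also approximates them in the Gowers norms.

\begin{proposition}\label{prop:unif}
There is an absolute constant $C_0$ with the following property. Let $k\ge2$, $E:=\exp(k^{C_0})$ and $\ell\le T\le x^{1/E}$. Let
\[\vartheta^\sharp(n)=\eta(n)\sum_{m\mid n,\ m\le x^{1/4}}a_m,\qquad|a_m|\le\ell^2,\]
where either $\eta=1$, or $\eta(n)=1-\chi(n)n^{\beta-1}$ with $\chi$ a real character of modulus at most $T$ and $1/2<\beta<1$. Suppose that $f:[x]\to[-T,T]$ satisfies
\[\sum_{n\le x}|f(n)-\vartheta(n)+\vartheta^\sharp(n)|\le xT^{-E}\qquad\text{and}\qquad\Big|\sum_{n\in\mathcal A}f(n)\Big|\le xT^{-E}\]
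for every arithmetic progression $\mathcal A\subseteq[x]$. Then $\|f\|_{U^k}\le1/T$.
\end{proposition}

We lower the order of the norm one step at a time, a strategy due to Peluse and Prendiville \cite{PP}. Each step begins with Gowers' analysis \cite{Go} of the frequencies of $\Delta_hf$. A bilinear sum then compares different dilates of the frequency function, much as dilates of a nilsequence are compared in \cite{GT3}.

\subsection{Bilinear Sums}
Let $f$ be as in Proposition \ref{prop:unif}, and put $g:=f/T$.

\begin{lemma}\label{lem:bilinear}
Let $T\le K\le U\le T^{E/10}$, with $U$ an integer. If $\Phi$ is $1$-bounded and $|\sum_{n\le x}g(n)\Phi(n)|\ge x/K$, then one of the following holds.
\begin{enumerate}
\item[(I)] We have $|\sum_{n\in\mathcal A}\Phi(n)|\ge xU^{-O(1)}$ for some progression $\mathcal A\subseteq[x]$.
\item[(II)] There are integers $M\in[U,\sqrt x]$ and $m'\in[M,2M)$ such that
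\[\Big|\sum_{n\le x/\max(m,m')}\Phi(mn)\overline{\Phi(m'n)}\Big|\ge K^{-O(1)}\frac xM\]
for at least $K^{-O(1)}M$ integers $m\in[M,2M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Vaughan's identity with both parameters equal to $U\le x^{1/10}$. Up to an error of $\ell^1$ norm at most $x/2K$, it writes $f$ as a sum of $O(1)$ convolutions $\alpha*\alpha'$ with $|\alpha_n|,|\alpha'_n|\le\ell^2\tau(n)$. In each of these, either both factors are supported above $U$, or $\alpha$ is supported on $[x^{1/4}]$ and $\alpha'_n$ is one of $1$, $\log n$ and $\chi(n)n^{\beta-1}$.

Suppose that the terms $\alpha_m$ with $m<U$ in a convolution of the second kind contribute $\gg x/K$. We obtain (I) by fixing $m$, fixing $n$ modulo the modulus of $\chi$, and summing by parts. Otherwise a dyadic decomposition gives, after exchanging the factors if necessary,
\[\Big|\sum_{M\le m<2M}\ \sum_{n\le x/m}\alpha_m\alpha'_n\Phi(mn)\Big|\gg\frac x{K\ell}\]
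with $U\le M\le\sqrt x$ and with coefficients obeying the same bounds. Let $S(m,m')$ be the sum in (II). Cauchy-Schwarz in $n$, and then in $(m,m')$, gives $\sum_{m,m'}|S(m,m')|^2\ge K^{-O(1)}x^2$. Since $|S(m,m')|\le x/M$, (II) follows.
\end{proof}

\subsection{Functions of Piecewise Low Rank}
Fix $s\ge1$, $d:=s+1$ and $K\ge\ell$. The symbol $K^*$ stands for $K^{\exp(d^C)}$, where the absolute constant $C$ may change at each occurrence. \emph{Few} means at most $\exp(d^C)$, and \emph{dense} means of relative density at least $1/K^*$. Each deduction below turns a bound $K'\ge K$ in its hypotheses into a bound $(K')^{\exp(d^{O(1)})}$ in its conclusion. A chain of $d^{O(1)}$ such deductions has the same form, and no longer chain will occur.

A function $\Omega_1\times\dots\times\Omega_s\to\T$ has \emph{low rank} if it equals $F_1+\dots+F_s$ with $F_i$ independent of the $i$th variable. A function on a subset of the product is \emph{degenerate} if its domain can be cut into $K^*$ arbitrary pieces, on each of which it agrees with a low rank function. We write $F\equiv F'$ if $F-F'$ is degenerate. Degeneracy is preserved by substitutions in each variable separately, by multiplication by any integer, and by sums of few terms.

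We call $F:\Z^s\to\T$ \emph{additive} if, for each $i$, the function
\[F(\dots,t_i+t_i',\dots)-F(\dots,t_i,\dots)-F(\dots,t_i',\dots)\]
is degenerate when the pair $(t_i,t_i')$ is counted as one variable. For $s=1$ this is the familiar notion of a homomorphism with a small set of errors (see \cite{Mi}).

For $1\le Y\le x^{O(1)}$, we call $F$ \emph{$Y$-trivial} if $[0,Y)^s\cap\Z^s$ can be cut into $K^*$ pieces, on each of which $F$ is within $K^*/Y$ of a low rank function. Constants have low rank, so by subdividing we can reduce this error by any factor $K^*$. A combination of few $Y$-trivial functions, with integer coefficients of size at most $K^*$, is $Y$-trivial.

For $u=(u_0,\dots,u_s)\in\Z^d$, define the commuting operators
\[\D_uF(t):=u_0F(u_1t_1,\dots,u_st_s).\]
Let $\D_i(a)$ be the operator with $u_i=a$ and all other entries $1$, and let $\D(a):=\prod_{i=0}^s\D_i(a)$.

\begin{lemma}\label{lem:rules}
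Let $F$ be additive.
\begin{enumerate}
\item[(a)] Each $\D_uF$ is additive, $\D_i(a+b)F\equiv\D_i(a)F+\D_i(b)F$, and $F(t+\tau)\equiv F(t)$ for each fixed $\tau$.
\item[(b)] If $F$ is $Y$-trivial and $1\le u_i\le V\le Y$ for all $i$, then $\D_uF$ is $Y/V$-trivial.
\item[(c)] If $1\le u_i\le K^*$ for all $i$, and $\D_uF$ is within $K^*/Y$ of a low rank function on a dense subset of $[0,Y)^s$, then $F$ is $VY$-trivial for any $1\le V\le K^*$.
\item[(d)] Let $v$ be an integer with $2\le v\le Z$. If $\D_{(v^{e_0},\dots,v^{e_s})}F$ is $Z$-trivial for every $e\in\{0,\dots,d\}^d$, then $F$ is $v^dZ$-trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow by substitution in the definitions. For translations, change one coordinate at a time and note that $F(\dots,\tau_i,\dots)$ has low rank.

In (c) we may suppose $V\ge\max u_i$. Division by $u_0$ in $\T$ is ambiguous by a multiple of $1/u_0$, which we make constant by passing to a subset. Thus $F$ is within $K^*/Y$ of a low rank function on a set of points $(u_1t_1,\dots,u_st_s)$ that is dense in $[0,VY)^s$. By (F5), $K^*$ translates of this set cover $[0,VY)^s$. Now use the translation invariance in (a).

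In (d), write $t_i=\sum_{j=0}^dv^jt_{i,j}$ with $0\le t_{i,j}<Z$, and expand by additivity. This cuts $[0,v^dZ)^s$ into $K^*$ pieces, on each of which $F,vF,\dots,v^dF$ are all within $1/Z$ of low rank functions. Suppose now that a function $F'$ satisfies $F'=L+\epsilon$ and $vF'=L'+\epsilon'$ on some set, where $L,L'$ have low rank and the real errors obey $|\epsilon|\le1/v$ and $|\epsilon'|\le1$. Lift the $s$ summands of $L'-vL$ to functions $L_i$ with values in $[0,1)$. Then $v\epsilon=\epsilon'+\sum L_i+j$ for an integer $|j|\le s+2$. Once we split according to $j$, we see that $F'$ differs from a low rank function by $\epsilon'/v$. Applying this in turn to $F'=v^{d-1}F,\dots,F$ leaves an error of at most $1/(v^dZ)$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $S\subseteq G^s$ be dense, and let $\xi:S\to\T$ be a Freiman homomorphism on every axis-parallel line. Then $\xi$ agrees on a dense subset of $S$ with a function $B:G^s\to\T$ that is additive as a periodic function on $\Z^s$.
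\end{lemma}

\begin{proof}
Write $h\sim h'$ if all $2^s$ points whose $i$th coordinate is $h_i$ or $h_i'$ lie in $S$. By (\ref{eq:box}), this holds for a dense set of pairs. For fixed $\tau$, the function $\xi(h+\tau)-\xi(h)$ agrees with a low rank function on $\{h:h\sim h+\tau\}$. Indeed, if we change one coordinate at a time, the $i$th increment does not depend on $h_i$.

Let $S'\subseteq S$ be the dense set given by (F2). If $h,h+\tau\in S'$, then uniformly random $\tau^1,\tau^2,\tau^3\in G^s$ satisfy
\[h\sim h+\tau^1\sim h+\tau^2\sim h+\tau^3\sim h+\tau\]
with probability at least $1/K^*$. By (F5), some $K^*$ triples serve all such $h$. Hence $\xi(h+\tau)\equiv\xi(h)$ on $S'\cap(S'-\tau)$ for every $\tau$.

By (F5) again, we can choose $\tau(h)$ from a list of $K^*$ translations so that $h+\tau(h)\in S'$ for all $h$, with $\tau(h)=0$ on $S'$. Put $B(h):=\xi(h+\tau(h))$. Then for every $\tau$,
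\begin{equation}\label{eq:Bxi}
B(h)\equiv\xi(h+\tau)\quad\text{on }S'-\tau.
\end{equation}

We check additivity in the first variable; the others are the same. Given $h_1,h_1'\in G$ and $y\in G^{s-1}$, choose $a,b,c\in G$ and $\tau\in G^{s-1}$ at random. Consider the four points with first coordinates
\[h_1+a,\qquad h_1'+b,\qquad c,\qquad h_1+h_1'+a+b-c\]
and remaining coordinates $y+\tau$. By Cauchy-Schwarz, the probability that they all lie in $S'$ is at least the fourth power of the density of $S'$. So $K^*$ choices of $(a,b,c,\tau)$ serve all $(h_1,h_1',y)$. On the set served by one choice, (\ref{eq:Bxi}) and the Freiman property give
\[B(h_1+h_1',y)-B(h_1,y)-B(h_1',y)\equiv-\xi(c,y+\tau).\]
The right side does not depend on $(h_1,h_1')$.
\end{proof}

\begin{lemma}\label{lem:remove}
Let $F$ be additive, let $Y\le2x$ be a positive integer, let $I\subseteq[Y]$ be an interval, and let the functions $b_\omega$ be $1$-bounded. If
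\[\E_{t\in[0,Y)^s}\Big|\sum_{n\in I}e(F(t)n)\prod_{\omega\in\{0,1\}^s\setminus\{0\}}b_\omega(n+\omega\cdot t)\Big|\ge\frac Y{K^*},\]
then $F$ is $Y$-trivial.
\end{lemma}

\begin{proof}
Substitute $n=n'-t_1-\dots-t_s$ with $n'\in[dY]$. The factor $b_\omega$ is now independent of $t_i$ whenever $\omega_i=1$. Remove the condition $n\in I$ by Fourier inversion, at a cost $O(\ell)$, and collect all phases that depend only on $t$ into a unimodular function $b(t)$. Apply (\ref{eq:box}) to $b(t)e(F(t)n')$ for each $n'$, and average. We obtain
\[\E_{t^0,t^1}\Big|\E_{n'\in[dY]}\,e\Big(n'\sum_\omega(-1)^{|\omega|}F(t^\omega)\Big)\Big|\ge\frac1{K^*}.\]
So $\|\sum_\omega(-1)^{|\omega|}F(t^\omega)\|\le K^*/Y$ for some $t^1$ and a dense set of $t^0$. The terms with $\omega\ne0$ have low rank in $t^0$, and Lemma \ref{lem:rules}(c) applies.
\end{proof}

\subsection{Comparing Dilates}
We first record an algebraic identity. Let $n:=2d-1$, and let $y_{il}$, for $0\le i<d$ and $l\in[n]$, be indeterminates. For $S\subseteq[n]$ with $|S|\le d$, let $\per_S$ be the permanent of $(y_{il})_{0\le i<|S|,\,l\in S}$, with $\per_\emptyset=1$.

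\begin{lemma}\label{lem:per}
There are a positive integer $c$ and integer polynomials $A_S$, of degree at most two in each variable, such that
\[c\prod_{i,l}y_{il}=\sum_{|S|=d}A_S\per_S.\]
The integer $c$ and all the coefficients have size at most $\exp(\exp(O(d)))$.
\end{lemma}

\begin{proof}
Let $0\le j<d$. For $|R|=j$ put $a_R:=\per_R\prod_{l\notin R}y_{jl}$. Expansion along the last row gives
\[\sum_{R\subset S}a_R=\per_S\prod_{l\notin S}y_{jl}\qquad(|S|=j+1).\]
The matrix of this linear system is injective, a fact due to Gottlieb \cite{Got}. Indeed, $n>2j$, and all real numbers $a_R$ satisfy
\[\sum_{|S|=j+1}\Big(\sum_{R\subset S}a_R\Big)^2=\sum_{|S|=j-1}\Big(\sum_{R\supset S}a_R\Big)^2+(n-2j)\sum_Ra_R^2.\]
Solve the system by Cramer's rule and multiply by $\prod_{l\in R}y_{jl}$. For a positive integer $c_j$ independent of $R$, this expresses $c_j\per_R\prod_ly_{jl}$ in terms of the $\per_S$ with $|S|=j+1$. The multipliers involve only row $j$, have degree at most two in each variable, and have coefficients of size at most $(2^n)!$, as does $c_j$. Combine these relations for $j=0,\dots,d-1$.
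\end{proof}

\begin{lemma}\label{lem:dilate}
Let $B$ be additive, and let $m'$ and $M\le\sqrt x$ be integers. Suppose that $\D(m)B-\D(m')B$ is $x/M$-trivial for a dense set of $m\in[M,2M)$. If $M\ge K^*$, with a constant that is large enough in terms of those in the other hypotheses, then $B$ is $P$-trivial.
\end{lemma}

\begin{proof}
Put $Y:=x/M$. Let $N\le K^*$ be an integer large enough for (F3), with $n=2d-1$ and the given density. We first show that
\begin{equation}\label{eq:allu}
\D(u)B\text{ is $Y$-trivial for every integer }1\le u\le M/N.
\end{equation}
Partition $[M,2M)$ into progressions of difference $u$ and length between $N$ and $2N$. Applying (F3) in one of them, we find $m_0$ and $1\le j_1,\dots,j_n\le2N$ such that all the integers $m_z:=m_0+u\sum_lz_lj_l$, $z\in\{0,1\}^n$, lie in the given set. By Lemma \ref{lem:rules}(a),
\[\D(m_z)B\equiv\prod_{i=0}^s\Big(\D_i(m_0)+\sum_lz_l\D_i(u)\D_i(j_l)\Big)B.\]
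For $|S|=d$, take the alternating sum over all $z$ supported on $S$. This extracts the coefficient of $\prod_{l\in S}z_l$, while the copies of $\D(m')B$ cancel. Hence $\per_S\D(u)B$ is $Y$-trivial, where we have substituted $y_{il}=\D_i(j_l)$. Lemmas \ref{lem:per} and \ref{lem:rules}(b) now show that $c\,\D(j_1\cdots j_n)\D(u)B$ is $Y/K^*$-trivial. Lemma \ref{lem:rules}(c) gives (\ref{eq:allu}).

It remains to enlarge the scale. Let $v:=\lfloor(M/N)^{1/d}\rfloor-d$. Since $M$ is large, we have $v\ge2$ and $2^{-d}M/N\le v^d\le Y$. We claim that for $0\le\nu\le d$,
\[\D(u)B\text{ is $v^\nu Y$-trivial for every integer }1\le u\le(v+d)^{d-\nu}.\]
The case $\nu=0$ follows from (\ref{eq:allu}). The case $\nu=d$ proves the lemma, by Lemma \ref{lem:rules}(c).

Assume the claim for some $\nu<d$. Let $u\le(v+d)^{d-\nu-1}$, and put $B':=\D(u)B$, $Y':=v^\nu Y$ and $y_i:=\D_i(v)$. For $a=0,\dots,d$, the function $\D(v+a)B'\equiv\prod_i(y_i+a)B'$ is $Y'$-trivial. Invert the Vandermonde matrix, and remove its determinant by Lemma \ref{lem:rules}(c). We find that $\sum_{|S|=j}y^{1_S}B'$ is $Y'$-trivial for each $0\le j\le d$. Here $S$ runs over subsets of $\{0,\dots,s\}$, and $y^e:=\prod_iy_i^{e_i}$. With $Z:=Y'/v^{d-1}\ge v$, Lemma \ref{lem:rules}(b) shows that
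\begin{equation}\label{eq:sym}
\sum_{|S|=j}y^{b+1_S}B'\text{ is $Z$-trivial for all }b\in\{0,\dots,d-1\}^d.
\end{equation}

We deduce by induction on $\sum e_i^2$ that $y^eB'$ is $Z$-trivial for every $e\in\{0,\dots,d\}^d$. Some value $a\in\{0,\dots,d\}$ is not among the $d$ entries of $e$. Put $S_0:=\{i:e_i>a\}$ and $b:=e-1_{S_0}$. Then $b\in\{0,\dots,d-1\}^d$, with $b_i\ge a$ on $S_0$ and $b_i<a$ elsewhere. So in (\ref{eq:sym}) with $j=|S_0|$, every exponent vector other than $e$ has a strictly smaller sum of squares. This completes the induction, which has at most $d^3+1$ levels. By Lemma \ref{lem:rules}(d), $B'$ is $vY'$-trivial, as claimed.
\end{proof}

\subsection{Proof of Proposition \ref{prop:unif}}
Suppose that the conclusion fails, so that $\|g\|_{U^k}\ge T^{-2}$. We show that for $1\le s\le k-2$ and $K\ge T$,
\begin{equation}\label{eq:lower}
\|g\|_{U^{s+2}}\ge1/K\quad\Longrightarrow\quad\|g\|_{U^{s+1}}\ge1/K^*,
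\end{equation}
provided that the quantities $K^*$ which arise are at most $T^{E/10}$. In $k-2$ iterations they stay below $T^{\exp(k^{O(1)})}$, so this proviso holds when $C_0$ is large.

We have $\|g\|_{U^{s+2}}^{2^{s+2}}=\E_{h\in G^s}\|\Delta_hg\|_{U^2}^4$. Hence for a dense set of $h$ there is $\xi(h)\in P^{-1}\Z/\Z$ with
\begin{equation}\label{eq:freq}
\big|\E_{0\le n<P}\,\Delta_hg(n)e(\xi(h)n)\big|\ge\delta,\qquad\delta=1/K^*.
\end{equation}
Apply (F1) on the lines in each of the $s$ directions in turn, first discarding the lines on which the current set has less than half its average density. By Lemma \ref{lem:extend}, $\xi$ then agrees with an additive function $B$ on a dense set $S'$ where (\ref{eq:freq}) holds. For a suitable $1$-bounded function $c$ supported on $S'$, the function
\[\Phi(n):=\E_{h\in G^s}\,c(h)e(B(h)n)\prod_{\omega\ne0}g(n+\omega\cdot h)\]
satisfies $\sum_{n\le x}g(n)\Phi(n)\ge x/K^*$. We apply Lemma \ref{lem:bilinear} with $U=K^*$. The bounds in its case (II) do not depend on $U$, so we may take $U$ as large as Lemma \ref{lem:dilate} will require.

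In case (II), fix one of the integers $m$. Expand $\Phi(mn)\overline{\Phi(m'n)}$ as an average over $h$ and $h'$, and replace these by $h+mt$ and $h'+m't$. Average over $t\in[0,Y)^s$, where $Y:=\lceil x/M\rceil$, and then fix $h$ and $h'$. The hypothesis of Lemma \ref{lem:remove} holds with $b_\omega(n)=g(mn+\omega\cdot h)g(m'n+\omega\cdot h')$ and
\[F(t)=mB(h+mt)-m'B(h'+m't)\equiv\D(m)B(t)-\D(m')B(t).\]
So Lemma \ref{lem:dilate} applies, and $B$ is $P$-trivial.

In case (I), the progression has common difference $r\le K^*$. The same argument, with $F(t)=rB(h+rt)$ and $Y=\lceil x\rceil$, shows that $\D(r)B$ is $x$-trivial. By Lemma \ref{lem:rules}(c), $B$ is again $P$-trivial.

In either case, $\xi$ is within $\delta/(20P)$ of a low rank function $\sum F_i$ on a dense subset of $S'$. By (\ref{eq:freq}) there is a $1$-bounded function $b$ with
\[\Big|\E_{n,h}\,b(h)\Delta_hg(n)\prod_{i=1}^se(F_i(h)n)\Big|\ge1/K^*.\]
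Every factor here except $g(n+h_1+\dots+h_s)$ omits one of the variables $n,h_1,\dots,h_s$. So (\ref{eq:box}) proves (\ref{eq:lower}).

Iterating down to $U^2$, we obtain $\alpha\in\T$ and $T\le K\le T^{\exp(k^{O(1)})}$ with $|\sum_{n\le x}g(n)e(\alpha n)|\ge x/K$. Apply Lemma \ref{lem:bilinear} to $\Phi(n)=e(\alpha n)$, with $U$ about a large fixed power of $K$. Summing the geometric series, and using (F4) in case (II), we find $1\le r\le K^{O(1)}$ with $\|r\alpha\|\le K^{O(1)}/x$. Partial summation in each class modulo $r$ then gives $x/K\le K^{O(1)}xT^{-E}$. This is false when $C_0$ is large. \qed

\subsection{Models for the Primes}
Let $c_r$ denote Ramanujan's sum, and put
\[\Lambda_z(n):=\prod_{p\le z}\frac{p}{p-1}1_{p\nmid n},\qquad\Lambda^R(n):=\sum_{r\le R}\frac{\mu(r)}{\phi(r)}c_r(n).\]
The first model, with the correction for an exceptional zero used below, is that of Tao and Ter\"av\"ainen \cite{TT}. Vaughan \cite{V} used the second to study the variance. Set
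\[T_0:=\exp\big((\log_2x)^2\big),\qquad k_x:=\lceil5\log_3x\rceil.\]

\begin{lemma}\label{lem:models}
The following hold for large $x$.
\begin{enumerate}
\item[(a)] There is a function $\rho:[x]\to[0,D/\ell]$, where $1\le D\le\exp((\log_3x)^{O(1)})$, which is supported on integers with no prime factor up to $T_0$ and satisfies $\|X-\rho\|_{U^{k_x}}\le1/T_0$.
\item[(b)] For fixed $k\ge2$ and $B\ge1$, we have $\|\vartheta-\Lambda_{T_0}\|_{U^k}\le\ell^{-B}$.
\item[(c)] Given (Z), for fixed $k\ge2$ and $R=x^{1/(4k)}$, we have $\|\vartheta-\Lambda^R\|_{U^k}\le x^{-c_k}$ with $c_k>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\log z\le\ell^{1/10}$. Expand $\Lambda_z$ by M\"obius inversion, and drop the divisors $m>x^{1/4}$. By Rankin's trick, the $\ell^1$ error is
\[\ll x\ell\cdot x^{-1/(4\log z)}\prod_{p\le z}(1+e/p)\ll xe^{-\sqrt\ell}.\]
If $r\le z^2$ has no prime factor above $z$, then the fundamental lemma gives, for $y\le x$,
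\begin{equation}\label{eq:cramer}
\sum_{n\le y,\ n\equiv b\bmod r}\Lambda_z(n)=1_{(b,r)=1}\frac y{\phi(r)}+O\big(xe^{-\sqrt\ell}\big).
\end{equation}

For (a), take $k=k_x$ in Proposition \ref{prop:unif}, and put $T_1:=T_0^{2E}$ and $z:=T_1^{2E}$. Then $\log z\le\exp((\log_3x)^{O(1)})=\ell^{o(1)}$. If the modulus $q_1$ in (\ref{eq:page}) exists and is at most $T_1$, take $T:=T_1$ and $\eta(n):=1-\chi(n)n^{\beta-1}$. Otherwise take $T:=T_0$ and $\eta:=1$. Let $f:=\vartheta-\eta\Lambda_z$.

We must bound the sums of $f$ over progressions. If the modulus $r$ exceeds $T^{2E}$, the trivial bound suffices. Let $r\le T^{2E}$. When $\eta=1$, the exceptional term in (\ref{eq:page}) is absent, so the main terms of (\ref{eq:page}) and (\ref{eq:cramer}) agree. In the other case, apply (\ref{eq:cramer}) modulo $\operatorname{lcm}(r,q_1)$. Since $\chi$ is primitive, the sum of $\chi\Lambda_z$ over a reduced class has main term $1_{q_1\mid r}\chi(b)y/\phi(r)$. Partial summation then reproduces the exceptional term in (\ref{eq:page}). So the proposition applies, and we take $\rho:=\eta\Lambda_z/\ell$.

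For (b), take $T=\ell^B$ and $\eta=1$, and use the Siegel-Walfisz Theorem in place of (\ref{eq:page}).

For (c), the formula $c_r(n)=\sum_{m\mid(r,n)}m\mu(r/m)$ shows that $\Lambda^R$ has the form $\vartheta^\sharp$ and has size $x^{o(1)}$. For $r\le R$, periodicity shows that $\Lambda^R$ satisfies (\ref{eq:cramer}) with error $O(R^2)$. By (Z), we may therefore take $T=R^{1/(2E)}$.
\end{proof}

We apply these bounds through a form of the generalized von Neumann inequality.

\begin{lemma}\label{lem:vN}
Let $k\ge2$ and $1\le j\le k$, and let $h_1,\dots,h_j\in[x]$ be distinct. Let $f_1,\dots,f_j$ be supported on $[x]$, with $|f_i|\le1$ for $i\ge2$. For $y\le x$, and with an absolute implied constant,
\[\sum_{q\le x}\Big|\sum_{1\le a\le\min(y,q)}\ \prod_{i=1}^jf_i(a+h_iq)\Big|\ll x^2\ell^2\|f_1\|_{U^k}.\]
\end{lemma}

\begin{proof}
Replace the absolute value by a $1$-bounded weight $b(q)$ supported on $q\le x/\max h_i$. There is then no wraparound in $G$. Expand the cutoff $1_{[1,y]}(a)1_{[0,x]}(q-a)$ in characters of $G$, at a cost $O(\ell^2)$. The characters can be absorbed into $b$ and $f_1$ without changing $\|f_1\|_{U^k}$. The $j+1$ forms $q$ and $a+h_iq$ are pairwise independent, so the usual Cauchy-Schwarz argument (see \cite{GT1}) gives $|\E_{a,q\in G}\,b(q)\prod_if_i(a+h_iq)|\le\|f_1\|_{U^k}$.
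\end{proof}

\section{A Sharp Variational Form of the Barban-Davenport-\\Halberstam Theorem}\label{sec:main}
This section proves Theorem \ref{thm:main}. We first show how moments determine the variation of a random sequence. We then compute the moments of the primes in a random residue class.

\subsection{Variation from Moments}
Let $Z=(Z_1,\dots,Z_n)$ be a sequence of real random variables, and put $\gamma_m:=1\cdot3\cdots(2m-1)$.

\begin{lemma}\label{lem:fixedvar}
Fix $m\ge2$, and suppose that $\E Z(J)^{2m}\ll|J|^m$ for all intervals $J$. Then $\E\|Z\|_{V^r}^2\ll_rn$ for $r>2$, and $\E\|Z\|_{V^2}^2\ll n(\log2n)^{1/m}$.
\end{lemma}

\begin{proof}
If $\E Z(J)^{2m}\le\Gamma|J|^m$ for all $J$, then (\ref{eq:dyadic}) gives, for $2<r\le2m$,
\begin{equation}\label{eq:maximal}
\Big(\E\big\|Z|_J\big\|_{V^r}^r\Big)^{1/r}\le2\Gamma^{1/2m}\sum_{2^j\le|J|}(|J|2^{-j})^{1/r}2^{j/2}\ll_r\Gamma^{1/2m}|J|^{1/2}.
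\end{equation}
The implied constant is absolute for $r\ge4$. This proves the first claim.

For $2^j<2n$ and $i\ge0$, call $W=(i2^j,(i+2)2^j]\cap[n]$ a \emph{window} of level $j$. Let $R_W$ be the maximum of $|Z(I)|/|I|^{1/2}$ over intervals $I\subseteq W$ with $2^{j-1}<|I|\le2^j$. Every interval occurs in some window, and $\sum_W|W|\ll n\log2n$. For $t>0$ we have $R^2\le t+t^{1-m}R^{2m}$, and so
\begin{equation}\label{eq:window}
\|Z\|_{V^2}^2\le tn+t^{1-m}\sum_W|W|R_W^{2m}.
\end{equation}
By (\ref{eq:maximal}), $\E R_W^{2m}\ll1$. Take $t=(\log2n)^{1/m}$.
\end{proof}

\begin{lemma}\label{lem:LIL}
Let $n\to\infty$ and $L:=\log\log n$. Suppose that $\E Z(J)^8\ll|J|^4$ for all intervals $J$. Suppose also that
\[\E Z(J)^{2m}\sim\gamma_m|J|^m,\qquad\E Z(J)^{2m}Z(J')^{2m'}\sim\gamma_m\gamma_{m'}|J|^m|J'|^{m'},\]
uniformly for disjoint intervals of length at least $\exp(L^2)$ and moments of total order at most $4L$. Then $\E\big|\|Z\|_{V^2}^2-2nL\big|=o(nL)$.
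\end{lemma}

\begin{proof}
Group the variables into cells of length $b:=\lceil\exp(L^2)\rceil$. By Lemma \ref{lem:fixedvar} with $m=4$, the error in (\ref{eq:group}) has mean square $O(n\sqrt L)$. We may therefore replace $Z$ by the $n':=\lfloor n/b\rfloor$ cell sums divided by $\sqrt b$, and replace $2nL$ by $2n'L$. The moment asymptotics now hold for all intervals. We fix a small $\epsilon>0$, and note that $(2m/e)^m\le\gamma_m\ll(2m/e)^m$.

For the upper bound, take $m:=\lfloor L\rfloor$. Cut a window of level $j$ into $O(1/\epsilon)$ pieces of length at most $\max(1,\epsilon2^j)$. Each subinterval is one of $O(\epsilon^{-2})$ unions of pieces, together with at most two fragments. There are no fragments when the pieces have length one. Applying (\ref{eq:maximal}) with $r=2m$ to each piece, we get, for large $n$,
\[(\E R_W^{2m})^{1/m}\le\big(O(\epsilon^{-2})\gamma_m\big)^{1/m}\big(1+O(\sqrt\epsilon)\big)\le(1+C\sqrt\epsilon)\frac{2m}e.\]
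Take $t:=2(1+2C\sqrt\epsilon)m$ in (\ref{eq:window}). Since $e^{-m}\log n\ll1$, the second term there has mean
\[\ll n'L\left(\frac{1+C\sqrt\epsilon}{1+2C\sqrt\epsilon}\right)^m=o(n'L).\]

For the lower bound, take $m:=\lfloor(1-2\epsilon)L\rfloor$, and put
\[G_J:=Z(J)^2/|J|,\qquad Y_J:=\gamma_m^{-1}G_J^m\,1_{|G_J/2m-1|\le\epsilon}.\]
The moments of orders $2m$, $2m+2$ and $2m+4$ give $\E G_J^m(G_J/2m-1)^2=o(\gamma_m)$. Hence $\E Y_J=1+o(1)$. We also have $\E Y_JY_{J'}\le1+o(1)$ for disjoint $J$ and $J'$, and
\[Y_J\le(e(1+\epsilon))^m\le(\log n)^{1-\epsilon}.\]
Let $v:=\lceil1/\epsilon\rceil$. For an integer $0\le u\le n'-\sqrt{n'}$, consider the intervals $J_i:=(u+v^{i-1},u+v^i]$ with $i\ge1$ and $v^i\le\sqrt{n'}$. They are disjoint, and there are $\gg_\epsilon\log n$ of them. By Chebyshev's inequality, some $Y_{J_i}$ is positive with probability $1-o(1)$. Call $u$ a \emph{failure} if none is, and let $F$ be the number of failures. Then $\E F=o(n')$.

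Start at $u=0$. At a failure, move to $u+1$. Otherwise select an interval $J_i$ with $Y_{J_i}>0$ and move to $u+v^i$; in this case $Z(J_i)^2\ge2m(1-\epsilon)^2v^i$. The selected intervals are disjoint, so
\[\|Z\|_{V^2}^2\ge2m(1-\epsilon)^2\big(n'-\sqrt{n'}-F\big).\]
Letting $\epsilon\to0$ in the two bounds completes the proof.
\end{proof}

\subsection{Small Moduli and Short Intervals}
In this subsection and the next we treat two ranges together. The \emph{logarithmic range} is $x\ell^{-A}\le Q\le x$. In the \emph{power range} we assume (Z) and $x^{1-c}\le Q\le x$, where $c$ is small in terms of the fixed order of the moments considered. Put
\[H:=\ell^4x/Q.\]

\begin{lemma}\label{lem:small}
In either range, $V(x,x/H)\ll xQ/\ell$.
\end{lemma}

\begin{proof}
We use the dyadic method of \cite{U,LL}. Let $Y:=x/H$; we must show that $V(x,Y)\ll xY\ell^3$. Cut $[x]$ into $O(H^2)$ cells of length at most $x/H^2$. The square variation within a cell $C$ is
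\[\ll\big(\theta(C;q,a)-|C|/\phi(q)\big)^2+\big(|C|/\phi(q)\big)^2,\]
and the last terms contribute $O(x^2\ell/H^2)$ in total. By (\ref{eq:group}) and (\ref{eq:dyadic}), it is enough to prove that
\[\sum_{I\in\mathcal D}\sum_{q\le Y}\ \ssum_{a \bmod q}\big(\theta(I;q,a)-|I|/\phi(q)\big)^2\ll xY\ell\]
for every family $\mathcal D$ of $O(H^2)$ disjoint intervals. By Parseval's identity modulo $q$, the left side is at most
\[\sum_{I\in\mathcal D}\sum_{r\le Y}\frac{\log(eY/r)}r\ \ssum_{b \bmod r}\Big|\sum_{n\in I}\vartheta(n)e(bn/r)-\frac{\mu(r)}{\phi(r)}|I|\Big|^2.\]
For $r\le H^2$, the Siegel-Walfisz Theorem or (Z) bounds the expression inside the absolute value by $O(xH^{-5})$, which is ample. By the large sieve, the terms $U<r\le2U$ contribute $\ll U^{-1}\log(eY/U)(x+U^2)x\ell$. Summing over dyadic $U\in[H^2,Y]$ gives $O(x^2\ell^2/H^2+xY\ell)$.
\end{proof}

Now let $x/H<q\le Q$, and choose $a$ uniformly among the reduced residues in $[q]$. Define
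\[\sigma:=\frac q{\phi(q)\ell}=o(1),\qquad\lambda_q:=\frac x{\phi(q)\ell}\le H,\qquad X_{q,a}(n):=X(n)1_{n\equiv a\bmod q}-\frac1{\phi(q)\ell}\quad(n\in[x]).\]
With $w_q:=\lambda_q^{-1}\E\|X_{q,a}\|_{V^2}^2$, we have
\begin{equation}\label{eq:wq}
\ssum_{a \bmod q}V(x;q,a)=x\ell\,w_q.
\end{equation}

Let $C\subseteq[x]$ be an interval of length at least $q$. The upper bound sieve shows that $C$ contains $O(|C|/\ell)$ primes, and $\ll|C|\ell^{-2}jq/\phi(jq)$ prime pairs with difference $jq$. Writing $\nu:=|C|/(\phi(q)\ell)$ and summing over $j\le|C|/q$, we get
\begin{equation}\label{eq:sieve}
\E\Big(\sum_{n\in C,\ n\equiv a \bmod q}X(n)\Big)^2=\frac1{\phi(q)}\sum_{p\in C,\ p\nmid q}X(p)^2+O(\nu^2)\ll\nu+\nu^2.
\end{equation}
The quantity $\|X_{q,a}\|_{V^2}^2$ lies between $\sum_nX_{q,a}(n)^2$ and $(\sum_{n\equiv a}X(n))^2+\lambda_q^2$. So (\ref{eq:sieve}) and the prime number theorem give
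\begin{equation}\label{eq:sparse}
w_q=1+o(1)+O(\lambda_q).
\end{equation}

Put $N:=\lfloor x/q\rfloor-1<H$, and $X_h:=X(a+hq)$ for $h\in[N]$. For an interval $J\subseteq[N]$, write $X_J:=\sum_{h\in J}X_h$ and $\lambda_J:=\sigma|J|$. We use the same subscripts for functions other than $X$.

When $\lambda_q>10$, put $b:=\lceil1/\sigma\rceil$ and $n:=\lfloor N/b\rfloor=(1+o(1))\lambda_q+O(1)$. For $1\le i\le n$, let
\begin{equation}\label{eq:cells}
C_i:=\big(q+(i-1)bq,\ q+ibq\big],\qquad Z_i:=X_{q,a}(C_i)=\sum_{(i-1)b<h\le ib}(X_h-\sigma).
\end{equation}
Let $C_0$ and $C_{n+1}$ be the remaining ends of $[x]$. By (\ref{eq:sieve}), the $\ell^1$ norm of $X_{q,a}$ on each cell has bounded mean square. Hence (\ref{eq:group}) gives, for $r\ge2$,
\begin{equation}\label{eq:XZ}
\E\big(\|X_{q,a}\|_{V^r}-\|Z\|_{V^r}\big)^2\ll\lambda_q.
\end{equation}

\subsection{Moments of Fixed Order}

\begin{lemma}\label{lem:fixed}
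Fix $m\ge1$. In either range, all but $O(xH^{-3})$ moduli $q\in(x/H,Q]$ satisfy the following for every interval $J\subseteq[N]$:
\begin{gather}
\E(X_J-\lambda_J)^{2m}\ll_m1+\lambda_J^m,\label{eq:fixed}\\
\E X_J=\lambda_J+O(H^{-2}),\qquad\sum_{\substack{h,h'\in J\\h\ne h'}}\E X_hX_{h'}\le\lambda_J^2+O\Big(\frac{\log H}\ell\lambda_J+H^{-2}\Big).\label{eq:pairs}
\end{gather}
\end{lemma}

\begin{proof}
Let $k:=2m$. For $j\le k$ and distinct $h_1,\dots,h_j\in[N]$, let $\nu_p$ be the number of classes modulo $p$ occupied by the integers $h_iq$. Put $\mathfrak S:=\prod_p(1-\nu_p/p)(1-1/p)^{-j}\ll\ell^k$. We claim that, apart from $O(xH^{-3})$ moduli,
\begin{equation}\label{eq:HL}
\sum_{1\le a\le y}\prod_{i=1}^j\vartheta(a+h_iq)=y\mathfrak S+O(xH^{-3k})\qquad\text{for all such tuples and all }y\le q.
\end{equation}

We first check this for the models in Lemma \ref{lem:models}(b) and (c), for every $q$. In the logarithmic range, it holds for $\Lambda_{T_0}$ by the fundamental lemma, because the primes above $T_0$ change $\mathfrak S$ by a factor $1+O(\ell/T_0)$.

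In the power range, expand the product of the functions $\Lambda^R$. By periodicity the sum is $y\mathfrak S'+O(R^{2k})$, where
\[\mathfrak S':=\sum_{r_1,\dots,r_j\le R}\E_{a\bmod r_1\cdots r_j}\prod_i\frac{\mu(r_i)}{\phi(r_i)}c_{r_i}(a+h_iq).\]
The unrestricted series has Euler product $\mathfrak S$. In a term of this series, a prime $p$ dividing exactly one $r_i$ gives a factor $0$. A prime dividing several gives a factor $O(1/p)$, and this is $O(1/p^2)$ unless $p$ divides $q\prod_{i<i'}(h_i-h_{i'})$. Inserting the weight $(\operatorname{lcm}(r_1,\dots,r_j)/R)^{1/2}$ in the tail therefore gives $\mathfrak S'=\mathfrak S+O(R^{-1/2}x^{o(1)})$. This suffices when $c$ is small.

Now replace the model by $\vartheta$, one factor at a time. By Lemmas \ref{lem:models} and \ref{lem:vN}, the errors for a fixed tuple and a fixed $y$ have sum $O(x^2H^{-20k})$ over $q$. We need only consider multiples $y$ of $xH^{-4k}$, so there are $O(H^{5k})$ conditions in all. Markov's inequality proves the claim.

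We next compare $X_h$ with a random model. Let $W$ be the product of the primes $p\le H^{4k}$ with $p\nmid q$, and put $\delta:=\sigma W/\phi(W)$. Then $\delta\ll k(\log H)/\ell$, so we may assume $\delta\le1/2$. Choose $t$ modulo $W$ and $u\in[0,q]$ uniformly and independently, and put $\rho'_h:=\delta1_{(t+h,W)=1}$. Given $t$ and $u$, let the variables $X'_h$ be independent, with values in $\{0,\log(u+hq)/\ell\}$ and means $\rho'_h$. For distinct $h_i$ we have
\[\E\prod_{i=1}^j\rho'_{h_i}=\frac q{\phi(q)}\ell^{-j}\mathfrak S\,\big(1+O(H^{-4k})\big).\]
Only reduced residues contribute to (\ref{eq:HL}). Partial summation in (\ref{eq:HL}) thus shows that every mixed moment of the $X_h$ of total degree at most $k$ equals that of the $X'_h$, up to $O(H^{-2k})$.

It remains to treat the model. By (\ref{eq:MV}),
\[\E(\rho'_J-\lambda_J)^{2i}\ll\delta(\lambda_J^i+\lambda_J)\qquad(1\le i\le m).\]
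The case $i=1$ gives (\ref{eq:pairs}). Conditional independence gives $\E(X'_J-\rho'_J)^{2m}\ll\E\big((\rho'_J)^m+\rho'_J\big)$, and (\ref{eq:fixed}) follows.
\end{proof}

Call $q\in(x/H,Q]$ \emph{good} if it is not exceptional in Lemma \ref{lem:fixed}. For Theorem \ref{thm:main} we take $m=1$ there, and also exclude the exceptional moduli of Lemma \ref{lem:growing} below. By (\ref{eq:sparse}), each exceptional modulus has $w_q\ll H$. Together with Lemma \ref{lem:small}, this shows that
\begin{equation}\label{eq:bad}
\#\{q\le Q\text{ not good}\}\ll Q\ell^{-4},\qquad\sum_{\substack{q\le Q\\ q\text{ not good}}}\ \ssum_{a \bmod q}V(x;q,a)\ll xQ/\ell.
\end{equation}

\subsection{Moments of Growing Order}
We now work in the logarithmic range. Let $\rho$ and $D$ be as in Lemma \ref{lem:models}(a), and put $f:=X-\rho$ and $k:=k_x$. We will use repeatedly that
\[(kD)^{O(k)}=\ell^{o(1)},\qquad(kH)^{O(k)}=T_0^{o(1)}.\]

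\begin{lemma}\label{lem:growing}
All but $O(xH^{-3})$ moduli $q\in(x/H,Q]$ have the following properties, uniformly for intervals $J\subseteq[N]$ with $\lambda_J\gg1$.
\begin{enumerate}
\item[(a)] $\E(\rho_J-\lambda_J)^2\le\ell^{-1+o(1)}\lambda_J$.
\item[(b)] Let $j\le k$, let any two of $J_1,\dots,J_j$ be equal or disjoint, and let each $u_i$ be $X$ or $\rho$. Then
\[\sum_{\substack{h_i\in J_i\\ \text{distinct}}}\E\prod_{i=1}^ju_i(a+h_iq)=\big(1+O(\ell^{-1/2+o(1)})\big)\prod_{i=1}^j\lambda_{J_i}.\]
\item[(c)] If $J,J'$ are disjoint and $\nu:=m+m'\le k/2$, then
\[\frac{\E f_J^{2m}f_{J'}^{2m'}}{\lambda_J^m\lambda_{J'}^{m'}}=(1+o(1))\gamma_m\gamma_{m'}+O\left(\frac{(4\nu)^{2\nu}}{\min(\lambda_J,\lambda_{J'})}\right),\]
provided $\lambda_J,\lambda_{J'}\ge1$. The interval $J'$ may be omitted when $m'=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:vN} with $f_1=f$. If $h_1\ge1$, $(a,q)>1$ and $f(a+h_1q)\ne0$, then $(a,q)>T_0$. So restricting to reduced residues changes only $O(x^2/T_0)$ terms. By Markov's inequality and a union bound, all but $O(xH^{-3})$ moduli satisfy (\ref{eq:pairs}) and
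\begin{equation}\label{eq:single}
\Big|\E f_{h_1}\prod_{i=2}^ju_i(a+h_iq)\Big|\le T_0^{-1/2}
\end{equation}
for all $j\le k$, all distinct $h_i\in[N]$, and all $u_i\in\{X,\rho,f,f^2,\dots,f^k\}$. This error is still $T_0^{-1/2+o(1)}$ after summation over all tuples. In particular, we may exchange $X$ and $\rho$ freely in products over distinct indices.

For (a), expand the square. The off-diagonal and linear terms are handled by (\ref{eq:pairs}), and the diagonal terms contribute at most $(D/\ell)\E\rho_J$.

For (b), we may take every $u_i$ to be $\rho$. Since $\rho_h\le D/\ell$ and $\rho_J\le D\lambda_J$, allowing repeated indices changes the sum by at most $\ell^{-1+o(1)}\prod\lambda_{J_i}$. The unrestricted sum is $\E\prod\rho_{J_i}$, and by (a),
\[\E\Big|\prod_i\frac{\rho_{J_i}}{\lambda_{J_i}}-1\Big|\le D^k\sum_i\E\Big|\frac{\rho_{J_i}}{\lambda_{J_i}}-1\Big|\le\ell^{-1/2+o(1)}.\]

For (c), expand both powers and sort the terms by which indices coincide. There are at most $(2\nu)^{2\nu}$ patterns. Those in which some index occurs only once are negligible by (\ref{eq:single}). In $\gamma_m\gamma_{m'}$ patterns every index occurs exactly twice. Since $a+hq>x/H$, we have
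\[f_h^2=X_h+O\big(\ell^{-1+o(1)}(X_h+\rho_h)\big).\]
By (b), each of these patterns therefore contributes $(1+o(1))\lambda_J^m\lambda_{J'}^{m'}$. Every other pattern has $j\le m$ distinct indices in $J$ and $j'\le m'$ in $J'$, with $j+j'<\nu$. Since $|f_h|^i\le X_h+\rho_h$ for $i\ge1$, part (b) bounds its contribution by $O(2^\nu\lambda_J^j\lambda_{J'}^{j'})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We begin with the properties of $w$. The square variation of the compensated Poisson process on $[0,\lambda]$ lies between $\mathcal N([0,\lambda])$ and $\mathcal N([0,\lambda])^2+\lambda^2$. Hence $1\le w(\lambda)\le1+2\lambda$.

The path is monotone between jumps, so by convexity we need only consider cuts immediately before or after a jump. For a given number of jumps, the variation is thus a continuous function of their positions, their sizes and $\lambda$. By dominated convergence, $w$ is continuous.

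A Poisson variable of mean $t$ has central moment of order $2m$ equal to $\sum t^{\#\text{blocks}}$, summed over the partitions of a set of size $2m$ with no singleton block. So the centered unit increments of $\mathcal N$ satisfy Lemma \ref{lem:LIL}. The argument for (\ref{eq:group}) applies equally to paths, and gives $w(\lambda)\sim2\log\log\lambda$. In particular,
\begin{equation}\label{eq:w}
w(\lambda)\asymp\log\log(16+\lambda)\qquad(\lambda>0).
\end{equation}

We next show that $w_q\sim w(\lambda_q)$ uniformly for good $q$. By passing to subsequences, it is enough to treat three cases.

If $\lambda_q\to0$, the claim is (\ref{eq:sparse}).

Suppose that $\lambda_q\to\lambda_0\in(0,\infty)$. Consider the random points $p/(\phi(q)\ell)$, where $p\le x$ and $p\equiv a\bmod q$. By the sieve bound, with probability $1-O(\sigma)$ all these primes have the form $a+hq$ with $h\in[N]$. Such a prime has position $\sigma h+o(1)$ and weight $X_h=1+o(1)$. By Lemma \ref{lem:growing}(b), the joint factorial moments of the numbers of points in disjoint intervals tend to those of $\mathcal N$. So the points converge in distribution to $\mathcal N$ on $[0,\lambda_0]$. By the continuity noted above, the square variations also converge in distribution. They are uniformly integrable, because $\|X_{q,a}\|_{V^2}\le X_{[N]}+2+\lambda_q$ has bounded fourth moment by Lemma \ref{lem:growing}(b). Hence $w_q\to w(\lambda_0)$.

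Finally, suppose that $\lambda_q\to\infty$. Split the sequence (\ref{eq:cells}) as $Z=Z'+Z''$, according to $X_h-\sigma=f_h+(\rho_h-\sigma)$. Since $n\le H$, Lemma \ref{lem:growing}(a) and (\ref{eq:dyadic}) give
\[\E\|Z''\|_{V^2}^2\ll\ell^{-1+o(1)}n\log^2n=o(n).\]
We have $L=\log\log n\le\log_3x+O_A(1)$, so $4L\le k_x$. We also have $(b\sigma)^{k_x}\to1$ and $(8L)^{4L}\exp(-L^2)\to0$. Thus Lemma \ref{lem:growing}(c) verifies the hypotheses of Lemma \ref{lem:LIL} for $Z'$. Together with (\ref{eq:XZ}), this gives
\begin{equation}\label{eq:conc}
\E\Big|\|X_{q,a}\|_{V^2}^2-2\lambda_q\log\log\lambda_q\Big|=o(\lambda_q\log\log\lambda_q).
\end{equation}
In particular, $w_q\sim w(\lambda_q)$.

We now sum (\ref{eq:wq}) over $q$. By (\ref{eq:bad}) and (\ref{eq:w}), the moduli that are not good contribute $o(xQ\ell)$ to both sides of (\ref{eq:main}). Since $w\ge1$, this proves (\ref{eq:main}). With $\lambda=x/(Q\ell)$ we have $\lambda_q=\lambda Q/\phi(q)$, and so
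\[0\le\log\log(16+\lambda_q)-\log\log(16+\lambda)\le\log\frac Q{\phi(q)},\qquad\sum_{q\le Q}\log\frac Q{\phi(q)}\ll Q.\]
Hence (\ref{eq:order}) follows from (\ref{eq:main}) and (\ref{eq:w}), and (\ref{eq:L1}) follows from (\ref{eq:conc}) and (\ref{eq:bad}). \qed

\section{Other Variational Forms of the Barban-Davenport-\\Halberstam Theorem}\label{sec:other}
The remaining results need only moments of fixed order, so we may work in either range.

\subsection{Proofs of Theorems \ref{thm:power} and \ref{thm:other}}
In each of the three sums to be bounded, a modulus $q$ contributes at most $\sum_a^*V(x;q,a)$. By (\ref{eq:bad}) and (\ref{eq:sparse}), we may therefore assume that $q$ is good and $\lambda_q>10$. By (\ref{eq:fixed}), the sequence (\ref{eq:cells}) then satisfies
\begin{equation}\label{eq:Zmom}
\E Z(J)^{2m}\ll_m|J|^m
\end{equation}
for all intervals $J\subseteq[n]$.

Lemma \ref{lem:fixedvar} and (\ref{eq:XZ}) give $w_q\ll_m\ell^{1/m}$. Taking $m\ge\max(2,1/\epsilon)$ proves Theorem \ref{thm:power}.

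For Theorem \ref{thm:other} we take $m=2$, so that $c$ is absolute. The same two results give $\E\|X_{q,a}\|_{V^r}^2\ll_r\lambda_q$. Multiplying by $\phi(q)\ell^2$ and summing over $q$ proves (\ref{eq:rvar}).

Now let $\pi$ be a partition that does not depend on $a$. Split each $I\in\pi$ into at most two fragments and the cells indexed by an interval $J_I\subseteq[n]$. By (\ref{eq:sieve}) and (\ref{eq:Zmom}),
\[\E\sum_{I\in\pi}X_{q,a}(I)^2\ll\lambda_q+\sum_{I\in\pi}\E Z(J_I)^2\ll\lambda_q+\sum_{I\in\pi}|J_I|\ll\lambda_q.\]
This proves (\ref{eq:outer}). \qed

\subsection{Erd\H{o}s' Conjecture on Average}

\begin{proof}[Proof of Theorem \ref{thm:erdos}]
As observed in \cite{LL}, the intervals strictly between consecutive primes of a progression can be used in a partition. Hence the innermost sum is at most $4V(x;q,a)$, apart from the gap between $2$ and $3$ when $q=1$. By (\ref{eq:bad}), we need only treat the moduli that are good for $m=2$.

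Put $g_i:=(p_{i+1}^{a,q}-p_i^{a,q})/(\phi(q)\ell)$. We must show that $\E\sum_ig_i^2\ll\lambda_q$. Since $\sum_ig_i\le\lambda_q$, the gaps with $g_i\le20$ contribute at most $20\lambda_q$. Any longer gap contains all the cells indexed by some dyadic interval $J\subseteq[n]$ with $|J|\gg g_i$. These cells contain no prime of the progression, so $|Z(J)|\ge|J|$. Different gaps give different intervals $J$. By (\ref{eq:Zmom}),
\[\E\sum_{g_i>20}g_i^2\ll\sum_j\sum_{J\in\mathcal D_j}\frac{\E Z(J)^4}{|J|^2}\ll\sum_j\frac n{2^j}\ll\lambda_q.\qedhere\]
\end{proof}

\end{document}
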